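\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\cC}{\mathcal{C}}

\title{Perfect sampling algorithms for Macdonald processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Macdonald processes are two-parameter deformations of Schur processes. We give two \emph{exact} random generation algorithms for them, valid for all $q,t\in[0,1)$ and every finite pattern of interlacing and dual interlacing conditions. For fixed $q$ and $t$, the first meets in expectation the complexity bound of the Schur sampler of Betea, Boutillier, Bouttier, Chapuy, Corteel and Vuleti\'c. The second has expected polynomial complexity \emph{uniformly} in all parameters, and also samples Jack processes. Both adapt to symmetric processes with even columns.

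The main tool behind the uniform bound is an explicit nonnegative flow which exchanges the two variables of a skew Macdonald polynomial by moving one cell at a time.
\end{abstract}

\section{Introduction}

Plane partitions, tilings of the Aztec diamond and pyramid partitions can all be cut into sequences of interlacing partitions, on which the natural weights define Schur processes. The interlacing pattern is a word $w$ with $m$ up steps and $n$ down steps, which bounds a Young diagram $sh(w)$. The main theorem of Betea et al.~\cite{six} provides an exact sampler for the Schur process of any word. It visits the boxes of $sh(w)$ one by one and takes time $O(|sh(w)|L)$, where $L$ is the length of the longest row or column in the output.

Replacing Schur functions by Macdonald functions gives the Macdonald processes of Borodin and Corwin~\cite{bc}. The conclusion of~\cite{six} considers an efficient sampler unlikely at this level. Indeed, the weight of a step now couples all pairs of rows, and the number of possible outcomes at a single box can be exponential.

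We show that efficient samplers do exist, for every word and all parameters.
\begin{itemize}
\item For fixed $q,t\in[0,1)$, algorithm {\tt MacdonaldSample} is exact and takes expected time
\[O_{q,t}\bigl(|w|+|sh(w)|\min(m,n,1+\E L)\bigr)\]
(Theorem~\ref{thm:fixed}). In particular it is at most cubic in $|w|$, however large the partitions are.
\item Algorithm {\tt UniformMacdonaldSample} is exact and takes expected time at most $C\,\E[(|w|+L)^C]$, where $C$ is an absolute constant (Theorem~\ref{thm:uniform}). So $q$ and $t$ may approach $1$ in any way as the size grows, and Jack processes are included.
\end{itemize}
Unlike the algorithm of~\cite{six}, ours are not bijective, and we do not claim entropy optimality.

On the technical side, we view the law to be sampled at a box as a one-dimensional spin system. For fixed $q,t$ its interactions decay exponentially, and a block version of coupling from the past samples it in linear time. Uniformly in $q,t$, the interaction at distance $d$ is only bounded by $|\theta-1|/d^2$, where
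\[\theta=\frac{1-t}{1-q}.\]
For $\theta\le1$ this is enough for a Markov chain to mix rapidly. For large $\theta$ we instead transport the partition already present at the box along an explicit flow (Proposition~\ref{prop:swap}).

\smallskip
Let us describe how this relates to earlier work. The growth scheme itself is known. It goes back to Borodin~\cite{bor} for Schur processes, and appears for general $(q,t)$ in~\cite{bc,bp,bbc}; see also Fulman~\cite{ful}. The closest work is that of Li~\cite{li}, who treats two free boundaries, approximately, and carries out the local steps by direct enumeration. Randomized RSK rules are known for $t=0$~\cite{mp} and $q=0$~\cite{bm}, and for general $(q,t)$ in the case of permutations~\cite{af} and in the dual case~\cite{fs}. Schreier-Aigner and Valencia-Porras~\cite{sv} record the full $(q,t)$-RSK as open, and show that under a limit assumption it is equivalent to a $(q,t)$-Bender--Knuth move with one infinitely long row. We use a finite version of that relation. We do not construct such a correspondence: our flow does not preserve the content of a tableau. To our knowledge, no polynomial time sampler for general $(q,t)$ has appeared, even with $q,t$ fixed. The Markov chain techniques that we borrow are credited where they are used.

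\smallskip
Section~\ref{sec:rem} recalls Macdonald processes and computes their local laws. Section~\ref{sec:fixed} gives the first algorithm. Section~\ref{sec:swap} constructs the flow, and Section~\ref{sec:unif} gives the second algorithm. Symmetric processes are treated in Section~\ref{sec:sym}, and Section~\ref{sec:concl} lists what remains open.

\section{Reminders on Macdonald processes}\label{sec:rem}

\subsection{Basic definitions}

We write $\lambda\prec\nu$ (resp.\ $\lambda\prec'\nu$) if $\nu/\lambda$ is a horizontal (resp.\ vertical) strip. The cell $(i,j)$ lies in row $i$ and column $j$. For a cell $s\in\lambda$ with arm $a$ and leg $l$, set
\[b_\lambda(s)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},\qquad b_\lambda=\prod_{s\in\lambda}b_\lambda(s).\]
The Pieri coefficients~\cite[VI.6]{mac} are as follows. For $\lambda\prec\nu$, let $\psi_{\nu/\lambda}$ be the product of $b_\lambda(s)/b_\nu(s)$ over the $s\in\lambda$ whose column avoids $\nu/\lambda$, and $\varphi_{\nu/\lambda}=\psi_{\nu/\lambda}b_\nu/b_\lambda$. For $\lambda\prec'\nu$, let $\psi'_{\nu/\lambda}$ be the product of $b_\nu(s)/b_\lambda(s)$ over the $s\in\lambda$ whose row avoids $\nu/\lambda$, and $\varphi'_{\nu/\lambda}=\psi'_{\nu/\lambda}b_\lambda/b_\nu$.

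\begin{definition}\label{def:mac}
Let $w$ be a word with $m$ \emph{up} letters in $\{\prec,\prec'\}$ and $n$ \emph{down} letters in $\{\succ,\succ'\}$, and let $z_1,\dots,z_{|w|}>0$. The \emph{Macdonald process} is the law on sequences $\Lambda=(\emptyset=\lambda(0),\dots,\lambda(|w|)=\emptyset)$ satisfying $\lambda(i-1)\,w_i\,\lambda(i)$ given by
\[\Prob(\Lambda)\propto\prod_i a_i\,z_i^{||\lambda(i)|-|\lambda(i-1)||},\]
where $a_i$ is the coefficient $\psi,\varphi,\varphi',\psi'$ of the $i$th strip when $w_i$ is $\prec,\succ,\prec',\succ'$ respectively.
\end{definition}

The \emph{boxes} of $sh(w)$ are the pairs $i<j$ with $w_i$ up and $w_j$ down. A box has parameter $\xi=z_iz_j$ and type HH, HV, VH or VV, where H stands for an unprimed and V for a primed letter. Convergence requires $\xi<1$ for types HH and VV, and this is our only assumption. Throughout, $L$ is the length of the longest row or column in $\Lambda$.

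For $q=t$ we recover the Schur process. The \emph{Jack process} of parameter $\theta>0$ is the limit $t=q^\theta$, $q\to1$, and all formulas of this section pass to that limit. Conjugating all partitions while exchanging $q$ and $t$ exchanges primed and unprimed letters, and turns $\theta$ into $1/\theta$.

As in~\cite{six}, we work in a unit cost model. One operation is an arithmetic operation, comparison, integer part, exponential or logarithm of real numbers, or a draw of a uniform variable or of the $(q,t)$-geometric variable $G$ defined below. Partitions are stored as lists of distinct parts with multiplicities.

\subsection{Growth diagrams}

Adding a box to $sh(w)$ exchanges a down letter with the up letter that follows it. A valley $\lambda\supset\kappa\subset\mu$ is thereby replaced by a peak $\lambda\subset\nu\supset\mu$. By the skew Cauchy identities~\cite[VI.7]{mac}, for fixed $\lambda,\mu$ the total weight of the peaks is $\Pi(\xi)$ times that of the valleys. Here $\Pi(\xi)=1+\xi$ for types HV and VH,
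\begin{equation}\label{eq:Pi}
\Pi(\xi)=\sum_{g\ge0}\frac{(t;q)_g}{(q;q)_g}\xi^g=\exp\sum_{k\ge1}\frac{1-t^k}{1-q^k}\frac{\xi^k}k\qquad\text{for type HH},
\end{equation}
and type VV is obtained by exchanging $q$ and $t$. Let $\pi^+$ and $\pi^-$ be the laws of $\nu$ and of $\kappa$ given $\lambda,\mu$.

Let $B\le\infty$. Consider a random procedure which receives $(\lambda,\kappa,\mu)$ and either fails or returns $\nu$. We call it a \emph{$B$-rule of efficiency $\epsilon$} if, whenever $\lambda_1,\mu_1\le B$ and $\kappa\sim\pi^-$, it returns $\nu$ with probability $\epsilon\,\pi^+(\nu)\mathbf 1_{\nu_1\le B}$. The number $\epsilon$ may depend on the box, but not on $\lambda,\mu$. The rule is \emph{exact} if $B=\infty$ and $\epsilon=1$. An exact rule becomes a $B$-rule of efficiency $1$ if we let it fail when $\nu_1>B$.

To \emph{grow} a sequence, we put all down letters first, start from empty partitions, and add the boxes of $sh(w)$ one by one, applying a rule at each box.

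\begin{lem}\label{lem:grow}
Growth with $B$-rules returns $\Lambda$ with probability $\Prob(\Lambda)\prod\epsilon$ if all parts of $\Lambda$ are at most $B$, and never returns it otherwise. The product is over the boxes.
\end{lem}
\begin{proof}
Since $\Pi(\xi)$ does not depend on $\lambda,\mu$, the unchanged partitions have the same law in the processes before and after a box is added. Given them, the remaining partition has law $\pi^-$ before and $\pi^+$ after. The condition $\kappa_1\le B$ follows from $\lambda_1\le B$. We conclude by induction.
\end{proof}

Let $G$ take the value $g$ with probability proportional to the term of degree $g$ in $\Pi(\xi)$. Comparing degrees in the Cauchy identity shows that, if $\kappa\sim\pi^-$ is independent of $G$, then
\begin{equation}\label{eq:size}
|\lambda|+|\mu|-|\kappa|+G\quad\text{has the law of $|\nu|$ under $\pi^+$.}
\end{equation}
Drawing $G$, and then $\nu$ from $\pi^+$ conditioned on this size, is therefore an exact rule. It is the one used in~\cite{li}, and we call it the \emph{enumeration rule}.

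Every partition met during the growth is contained in a partition of the output. It also has at most $\min(m,n)$ distinct parts. Indeed, after $a$ letters $\prec$ and $b$ letters $\prec'$ we have $\lambda_{a+1}\le b$, and the same argument applies from the right end.

\subsection{The local laws}

By conjugation and by exchanging $\lambda$ and $\mu$, it is enough to describe types HH and HV. We always assume that a valley between $\lambda$ and $\mu$ exists.

\paragraph{Cauchy case}
With $\lambda_0=\mu_0=\infty$, let
\[\cC=\{(i,j):\max(\lambda_i,\mu_i)<j\le\min(\lambda_{i-1},\mu_{i-1})\}.\]
This is a horizontal strip whose first row is infinite. The other rows form a set $\cC_0$ of $D\le\lambda_1$ cells. A \emph{splitting} is a decomposition $\cC=S\sqcup T$ in which $S$ lies to the left of $T$ in each row. A peak is encoded by the splitting with $\nu=\lambda\cup\mu\cup S$. A valley is encoded by the splitting in which the first row lies in $S$ and row $i+1$ is split after column $\kappa_i$.

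Give the cell $c=(i,j)$ the coordinate $x_c=q^{j-1}t^{1-i}$, and set
\[h(a,b)=\frac{a-qb}{a-b},\qquad v(a,b)=\frac{a-tb/q}{a-tb},\qquad \Cut(S,T)=\prod_{s\in S,\,c\in T}h(x_s,x_c)\,v(x_s,x_c).\]
If $s$ and $c$ are $d$ columns and $r$ rows apart, their factor equals $\Omega(d,r)$ when $s$ is on the left and $\Omega(d,r-1)$ when $s$ is on the right, where
\[\Omega(d,r)=\frac{(1-q^{d+1}t^r)(1-q^{d-1}t^{r+1})}{(1-q^dt^r)(1-q^dt^{r+1})}=1+\frac{(1-q)(q-t)q^{d-1}t^r}{(1-q^dt^r)(1-q^dt^{r+1})}.\]
This defines $\Cut$ also when $qt=0$. Since $q-t=(\theta-1)(1-q)$ and $1-q^d\ge dq^{(d-1)/2}(1-q)$, the number $\Omega-1$ is zero or has the sign of $\theta-1$, and
\begin{equation}\label{eq:Om}
|\Omega(d,r)-1|\le\frac{|\theta-1|}{d^2},\qquad\qquad \Omega(d,r)\le1+\frac1\theta\quad\text{if }r\ge1.
\end{equation}
Products along a row, finite or not, are evaluated by
\begin{equation}\label{eq:tel}
\prod_{d\ge a}\Omega(d,r)=\frac{1-q^{a-1}t^{r+1}}{1-q^at^r}.
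\end{equation}

\begin{lem}\label{lem:HH}
In type HH, $\pi^+=\xi^{|S|}\Cut(S,T)/Z^+$ and $\pi^-=\xi^{|T|}\Cut(S,T)/Z^-$, with $Z^+=\Pi(\xi)Z^-$.
\end{lem}
\begin{proof}
By continuity we may take $q,t$ generic. Let $f(u)=(tu;q)_\infty/(qu;q)_\infty$ and $f_{ij}(a)=f(q^at^{j-i})$. By~\cite[VI.6, Ex.~2]{mac},
\[\psi_{\nu/\lambda}=\prod_{i\le j}\frac{f_{ij}(\lambda_i-\lambda_j)f_{ij}(\nu_i-\nu_{j+1})}{f_{ij}(\nu_i-\lambda_j)f_{ij}(\lambda_i-\nu_{j+1})},\qquad
\varphi_{\nu/\mu}=\prod_{i\le j}\frac{f_{ij}(\nu_i-\nu_j)f_{ij}(\mu_i-\mu_{j+1})}{f_{ij}(\nu_i-\mu_j)f_{ij}(\mu_i-\nu_{j+1})}.\]
Fix $k$ with $\lambda_k=\mu_k=0$. Let $\mathcal E$ be the multiset of the numbers $q^{\lambda_j}t^{1-j}$ ($j<k$) and $q^{\mu_j}t^{1-j}$ ($j\le k$). Let $y_j$ be the coordinate of the cell just after the splitting point of row $j$, with $y_1=0$ for a valley. Move the cell of coordinate $y=y_i$ from $T$ to $S$, and put $g(e)=(e-ty)/(e-qy)$. The powers of $\xi$ clearly agree, so it suffices to show that the product of Pieri coefficients and $\Cut$ are both multiplied by
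\begin{equation}\label{eq:ratio}
\prod_{e\in\mathcal E}g(e)\prod_{j\le k,\ j\ne i}\frac1{g(y_j)g(ty_j)}.
\end{equation}

For $\psi_{\nu/\lambda}\varphi_{\nu/\mu}$ we use $f(qu)/f(u)=(1-qu)/(1-tu)$. The factor coupling $\nu_i$ with $\lambda_j$ or $\mu_j$ contributes the corresponding $g(e)$, times $q/t$ if $j<i$. The two factors coupling $\nu_i$ with $\nu_j$ contribute $1/(g(y_j)g(ty_j))$, times $(t/q)^2$ if $j<i$. The powers of $q/t$ cancel. For $\varphi_{\lambda/\kappa}\psi_{\mu/\kappa}$ the same computation leaves over $(q/t)^2=g(0)^{-2}$, which is the term $j=1$ of~\eqref{eq:ratio}.

For $\Cut$, let $e_j$ be the coordinate at which row $j$ of $\cC$ starts and $e'_j$ the one just beyond its end, so that $e'_1=0$. The products telescope. Row $j\ne i$ contributes $g(e_j)g(te'_j)/(g(y_j)g(ty_j))$, and row $i$ contributes $g(e_i)g(te'_i)/(g(y)g(tqy))$. The $e_j$ and the $te'_j$ together make up $\mathcal E\cup\{0\}$, and $g(y)g(tqy)=g(0)$. This gives~\eqref{eq:ratio}.

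Finally, $S=\emptyset$ and $T=\emptyset$ give the terms of lowest degree on the two sides of the Cauchy identity. These terms are equal, whence $Z^+=\Pi(\xi)Z^-$.
\end{proof}

\paragraph{Dual Cauchy case}
The peaks $\lambda\prec\nu\succ'\mu$ are the diagrams $\lambda\cup\mu\cup S$, where $S$ is any set of \emph{free cells} $(i,\mu_i+1)$ with $\lambda_i\le\mu_i<\lambda_{i-1}$. Free cells lie in distinct rows and columns. Two of them, $c$ on the right and $c'$ on the left, determine a cell $s\in\lambda\cap\mu$ in the row of $c$ and the column of $c'$. If $s$ has arm $a$ and leg $l$ in $\lambda\cup\mu$, set
\[\chi_{cc'}=\frac{(1-q^{a+1}t^{l+1})^2}{(1-q^{a+2}t^l)(1-q^at^{l+2})}=1+\frac{(q-t)^2q^at^l}{(1-q^{a+2}t^l)(1-q^at^{l+2})}.\]
If $k\ge1$ free cells lie between $c$ and $c'$, then $a,l\ge k$. As $|q-t|\le1-qt$, this gives
\begin{equation}\label{eq:chi}
0\le\chi_{cc'}-1\le\frac{(1-qt)^2(qt)^k}{(1-(qt)^k)^2}\le\frac1{k^2}.
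\end{equation}

\begin{lem}\label{lem:HV}
In type HV, $\pi^+\propto\xi^{|S|}\prod_{c\in S}p_c\prod_{\{c,c'\}\subset S}\chi_{cc'}$. Here $p_c$ is a product over the cells $s$ in the row and column of $c$. The cell at distance $k$ from $c$ contributes at most four factors $b(s)^{\pm1}$, each with arm or leg at least $k-1$.
\end{lem}
\begin{proof}
The contribution of a cell $s$ to $\psi_{\nu/\lambda}\psi'_{\nu/\mu}$ depends only on the free cells in its row and column. If there are two of them, $c$ and $c'$, it equals
\[(b_\lambda(s)/b_\nu(s))^{\mathbf 1_{c'\notin S}}\,(b_\nu(s)/b_\mu(s))^{\mathbf 1_{c\notin S}}.\]
The product of its values at $S=\emptyset,\{c,c'\}$, divided by the product of its values at $S=\{c\},\{c'\}$, is $\chi_{cc'}$. This proves the formula, with $p_c$ the ratio of the Pieri weights of $S=\{c\}$ and $S=\emptyset$. Put $\rho=\lambda\cup\mu$. A cell in the row of $c$ contributes $b_\mu(s)/b_\rho(s)$ to $p_c$, possibly times $b_\rho(s)/b_{\rho\cup c}(s)$. A cell in its column contributes $b_\rho(s)/b_\lambda(s)$, possibly times $b_{\rho\cup c}(s)/b_\rho(s)$.
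\end{proof}

\section{Sampling at fixed $q$ and $t$}\label{sec:fixed}

The next lemma combines coupling from the past~\cite{pw} with an exchange of clusters between two configurations, as in disagreement percolation~\cite{vdb}. Related samplers are known for finite range interactions~\cite{fgy} and at high temperature~\cite{glo}.

\begin{lem}\label{lem:linear}
Fix $C>0$ and $0<p<1$. Let
\[\pi(\sigma)\propto\prod_{i=1}^N\rho_i(\sigma_i)\prod_{i\le j}e^{V_{ij}(\sigma_i,\sigma_j)},\qquad 0\le V_{ij}\le Cp^{j-i}.\]
Suppose that each discrete law $\rho_i$ can be sampled in time $C$, and that for every $k\ge1$ each value of $V_{ij}$ can be computed to within $p^k$ in time $Ck^2$. Then $\pi$ can be sampled exactly in expected time $O_{C,p}(N)$.
\end{lem}
\begin{proof}
\emph{A random map preserving $\pi$.} Cut the sites into windows of length $R$, with a uniform random offset. Let $\tau$ follow the law obtained from $\pi$ by deleting the interactions between different windows. Give each pair $i<j$ red and blue marks, forming independent unit rate Poisson processes on $[0,Cp^{j-i}]$.

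Given $\sigma$, let $\Gamma$ be the graph of pairs with a red mark below $V_{ij}(\sigma_i,\sigma_j)$. Let $\Gamma'$ be the graph of pairs inside a window with a blue mark below $V_{ij}(\tau_i,\tau_j)$. Define $\Phi(\sigma)$ to be $\tau$ on the components of $\Gamma\cup\Gamma'$ that lie inside a window, and $\sigma$ elsewhere.

If $\sigma\sim\pi$, then $(\sigma,\Gamma)$ has weight $\prod_i\rho_ie^{V_{ii}}\prod_{ij\in\Gamma}(e^{V_{ij}}-1)$, and $(\tau,\Gamma')$ has a weight of the same form. Exchanging the spins and edges of the two configurations on the components just described is an involution which preserves the product of these weights. Hence $\Phi(\sigma)\sim\pi$.

\emph{Clusters.} Call clusters the components of the graph of all marked pairs. On a cluster, $\Phi(\sigma)$ depends only on the restriction of $\sigma$ to it. On a cluster inside a window it equals $\tau$.

The diameter $\Delta_k$ of the cluster of a site $k$ has moments bounded in terms of $C,p$. To see this, let $X$ be the largest value of $j-k$ over marked pairs $i\le k<j$, or $0$ if there is none. It has a geometric tail and vanishes with probability bounded below. If $X>0$, repeat from $k+X$. Only unexplored pairs, those with $i>k$, can reach further. So both the number of repetitions and their lengths are dominated by geometric variables. The same holds to the left.

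\emph{The algorithm.} To produce a sample on a set $A$ of sites, draw $\Phi$ on the clusters meeting $A$. Let $A'$ be the union of those among them that do not lie inside a window. If $A'\neq\emptyset$, produce recursively, with fresh randomness, a sample $\sigma$ on $A'$. Return $\Phi(\sigma)$ on $A$.

We have $\E|A'|\le|A|\max_k\E[\Delta_k(\Delta_k+1)]/R\le|A|/2$ for a suitable constant $R$. So the recursion stops, and the sets it visits have expected total size at most $2N$. If it stops within $r$ levels, the output is $\Phi_1\circ\dots\circ\Phi_r(\sigma)$ for every $\sigma$. Taking an independent $\sigma\sim\pi$ and letting $r\to\infty$ shows that the output has law $\pi$.

Each site of $A$ costs $O(1)$ in expectation. Indeed, the marks at a site are a Poisson number of pairs with geometric lengths, generated when the site is reached. On a window, $\tau$ is obtained by rejection from $\prod\rho_i$, with acceptance probability bounded below. Finally, comparing $V_{ij}$ with an independent uniform mark, by increasing the precision until the answer is known, takes expected time $O((1+j-i)^3)$. The rejection tests are decided in the same way.
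\end{proof}

\begin{quote}\small
\textbf{Algorithm} {\tt MacdonaldSample}\\
Grow a sequence, drawing $\nu$ from $\pi^+$ at each box by Lemma~\ref{lem:linear}.
\end{quote}

\begin{thm}\label{thm:fixed}
Let $q,t\in[0,1)$. For every word $w$ and all parameters $z_i$, {\tt MacdonaldSample} produces an exact sample of the Macdonald process, in expected time
\[O\bigl(|w|+|sh(w)|\min(m,n,1+\E L)\bigr).\]
The implied constant depends only on $q$ and $t$.
\end{thm}
\begin{proof}
We check the hypotheses of Lemma~\ref{lem:linear} for a fixed $p\in(\max(q,t),1)$. Constants can be added to the $V_{ij}$, so bounds on $|V_{ij}|$ suffice.

In type HH, the sites are the nonempty rows of $\cC$, and $\sigma_i$ counts the cells of $S$ in the $i$th one. The law $\rho_i(\sigma)\propto\xi^\sigma$ is geometric or truncated geometric. The potential $V_{ij}$ is the sum of $\log\Omega$ over the pairs in $S\times T$ that join rows $i$ and $j$. These pairs have column distance $d\ge j-i$, at most $d$ of them have distance $d$, and $|\log\Omega(d,r)|=O(q^{d-1})$. This gives the bound on $V_{ij}$, and truncating at $d=O(k)$ gives its approximation.

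In type HV, the sites are the free cells, $\rho_c$ is Bernoulli with odds $\xi$, and the potentials are given by $\log p_c$ and $\log\chi_{cc'}$. We use~\eqref{eq:chi} and $|\log b(s)|=O(q^at^l)$. By Lemma~\ref{lem:HV}, $\log p_c$ is bounded, and the cells within distance $O(k)$ of $c$ determine it to within $p^k$.

In both types every site lies in a row $i$ with $\lambda_i<\lambda_{i-1}$. So there are at most $1+\min(m,n,L)$ sites, and they are found by merging the lists of distinct parts of $\lambda$ and $\mu$. Exactness is Lemma~\ref{lem:grow}.
\end{proof}

\section{Exchanging two variables}\label{sec:swap}

In this section $0<t\le q<1$, or we are in the Jack case with $\theta\ge1$. We take $0<\xi<1$, and we truncate the first row of $\cC$ so that the strip has a finite number $N$ of cells. Consider two measures on its splittings,
\[u(S,T)=\xi^{|S|}\Cut(S,T),\qquad \bar u(S,T)=\xi^{|T|}\Cut(S,T).\]
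They have the same mass. This is the symmetry of a skew Macdonald polynomial in two variables, and a case of an identity of Ruijsenaars~\cite{rui}. We need an effective version.

\begin{prop}\label{prop:swap}
There is a Markov kernel {\tt Swap} which maps $\bar u$ to $u$ and can be simulated in time $N^{O(1)}$, with absolute constants.
\end{prop}

The proof lets the cells pass from one side to the other through a third state. The weights of the intermediate states were suggested by the modular law for chromatic symmetric functions~\cite{gp}, and the residue identities are of the kind that underlie the kernel identities of Kajihara and Noumi~\cite{kn}.

\begin{proof}
A \emph{state} is a decomposition $X=(S,M,T)$ of the strip in which each row reads $S$, then $M$, then $T$. An \emph{arc} $X\to X'$ moves one cell from $T$ to $M$ or from $M$ to $S$. Directed paths have length at most $2N$. Extend $u$ and $\bar u$ by zero to the states with $M\ne\emptyset$. We will put a nonnegative flux on each arc so that
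\begin{equation}\label{eq:flow}
\mathrm{out}(X)-\mathrm{in}(X)=u(X)-\bar u(X)\qquad\text{for every state }X.
\end{equation}
The kernel then follows this flow backwards:
\begin{quote}\small
\textbf{def} {\tt Swap}($X$)\\
\hspace*{1em}\textbf{loop}\\
\hspace*{2em}with probability $u(X)/(u(X)+\mathrm{in}(X))$, \textbf{return} $X$\\
\hspace*{2em}otherwise pick an arc entering $X$ in proportion to its flux, and replace $X$ by its origin
\end{quote}
Start from the measure $\bar u$. By backward induction along the arcs, the mass that visits $X$ is $\bar u(X)+\mathrm{out}(X)=u(X)+\mathrm{in}(X)$. So each arc carries exactly its flux, and the mass returned at $X$ is $u(X)$.

\emph{Definition of the flux.} We identify cells with their coordinates, and let $\alpha,\beta>0$. Set
\begin{align*}
W_X&=\prod_{S\times M}h\prod_{M\times T}h\prod_{S\times T}hv,\\
F_X(\alpha,\beta)&=W_X\prod_{x\in S}\frac{x+t\beta/q}{x+\alpha}\prod_{x\in M}\frac{\alpha x}{(x+\beta)(\alpha+qx)}\prod_{x\in T}\frac{\beta(\alpha+tx)}{\alpha(\beta+qx)}.
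\end{align*}
Attach to $X$ three rational functions of $\zeta$:
\begin{gather*}
A(\zeta)=\frac{\zeta+\beta}{\zeta+\alpha}\prod_{x\in M}h(\zeta,x),\qquad
A'(\zeta)=\frac{\beta(\alpha+q\zeta)}{\alpha(\beta+q\zeta)}\prod_{x\in M}h(x,\zeta),\\
R(\zeta)=\frac{\alpha\zeta}{(\zeta+\beta)(\alpha+t\zeta)}\prod_{x\in T}h(\zeta,x)\prod_{x\in S}\frac1{v(x,\zeta)}.
\end{gather*}
The factor of a cell $x$ has its pole at $\zeta=x$, or at $\zeta=qx/t$ if $x\in S$. Let $A_x$, $A'_x$, $R_x$ be the value of the function at this pole after that factor has been deleted.

The ratio of the coordinates of two cells, right over left, is $q^dt^r$ with $d\ge1$ and $r\ge0$. Hence $h(a,b)\ge0$ for distinct cells, with equality exactly when $a$ is the right neighbor of $b$ in a row. Also $v>0$ on $S\times T$. So $F_X>0$ and $A_x,A'_x,R_x\ge0$. Moreover $A_x$, and $R_x$ for $x\in T$, vanish unless an arc leaving $X$ moves $x$. Likewise $A'_x$, and $R_x$ for $x\in S$, vanish unless an arc entering $X$ moves $x$.

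For an arc $X\to X'$ which moves $x$, we have
\begin{equation}\label{eq:arc}
F_XR_x(X)=F_{X'}A'_x(X')\quad(T\to M),\qquad F_XA_x(X)=F_{X'}R_x(X')\quad(M\to S).
\end{equation}
Indeed the factors $h$ and $v$ agree by the definition of $W$. The remaining factor involving $x$ is $\beta x/((x+\beta)(\beta+qx))$ on both sides of the first equality, and $\alpha x/((x+\alpha)(\alpha+qx))$ on both sides of the second. Put
\[\gamma_j=\frac{q^{1-j}}{t\xi},\qquad c_1=\frac{\xi^{N-1}(1-\xi)(1-q)}{\log(1/q)},\qquad c_{j+1}=c_j(\gamma_j-1)(t\gamma_{j+1}-1).\]
All $c_j$ with $j\ge1$ are positive. Let $H(\alpha,\beta)$ be the common value in~\eqref{eq:arc}, and let $j$ be the larger of the sizes of $M$ in $X$ and $X'$. The flux of the arc is
\[c_j\int_0^\infty H(\alpha,\gamma_j\alpha)\,\frac{d\alpha}\alpha .\]
The integral converges, since the factor of $x$ vanishes at both ends and the others are bounded. Its integrand is rational with $O(N)$ known real poles, so partial fractions evaluate it in time $N^{O(1)}$.

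\emph{Proof of~\eqref{eq:flow}.} Fix $X$, write $j=|M|$ and $F=F_X$, and let
\[U=\prod_{x\in M}\frac{\alpha+qx}{\alpha+x},\qquad U'=\prod_{x\in M}\frac{x+\beta}{x+\beta/q}.\]
The residue theorem for $A\,d\zeta/\zeta$ and for $A'\,d\zeta/\zeta$ gives
\begin{equation}\label{eq:res1}
(1-q)\sum_MA_x+\Bigl(1-\frac\beta\alpha\Bigr)U=1-q^j\frac\beta\alpha=(1-q)\sum_MA'_x+\Bigl(1-\frac\beta\alpha\Bigr)U'.
\end{equation}
The form $R\,d\zeta/\zeta$ is regular at $0$ and $\infty$. Let $R^\circ$ be $R$ without its first fraction. Summing the residues, we get
\[(1-q)\Bigl(\sum_TR_x-\sum_SR_x\Bigr)=\frac{R^\circ(-\beta)-R^\circ(-\alpha/t)}{t\beta/\alpha-1}.\]
Comparing the factors cell by cell, we also find
\[F(\alpha,\beta)R^\circ(-\beta)=(FU')(\alpha,q\beta),\qquad F(\alpha,\beta)R^\circ(-\alpha/t)=(FU)(\alpha/q,\beta).\]
Since $\gamma_{j+1}=\gamma_j/q$, the arcs between $X$ and states with larger $M$ contribute
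\begin{equation}\label{eq:upper}
\frac{c_{j+1}}{(1-q)(t\gamma_{j+1}-1)}\int_0^\infty\bigl[(FU')(\alpha,\gamma_j\alpha)-(FU)(\alpha/q,\gamma_j\alpha/q)\bigr]\frac{d\alpha}\alpha
\end{equation}
to $\mathrm{out}(X)-\mathrm{in}(X)$.

If $j\ge1$, both terms are integrable and we may rescale $\alpha$ in the second. Then~\eqref{eq:upper} equals
\[\frac{c_j(\gamma_j-1)}{1-q}\int_0^\infty\bigl(F\cdot(U'-U)\bigr)(\alpha,\gamma_j\alpha)\frac{d\alpha}\alpha.\]
By~\eqref{eq:res1}, the arcs between $X$ and states with smaller $M$ contribute the opposite amount, as required.

If $j=0$, there are no other arcs and $U=U'=1$. The function $F(\alpha,\gamma_0\alpha)$ tends to $W_X\xi^{-|T|}$ at $0$ and to $W_X\xi^{-|S|}$ at $\infty$. By Frullani's formula, \eqref{eq:upper} equals
\[\frac{c_1\log(1/q)}{(1-q)(1/\xi-1)}W_X\bigl(\xi^{-|T|}-\xi^{-|S|}\bigr)=u(X)-\bar u(X).\]

In the Jack limit, the factors $h,v$ and the numbers $c_j$ have finite limits, and in all other factors we may set $q=t=x=1$. By dominated convergence the limiting fluxes satisfy~\eqref{eq:flow}.
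\end{proof}

\section{Sampling uniformly in $q$ and $t$}\label{sec:unif}

In this section all implied constants are absolute, and the Jack case is allowed.

\subsection{Boxes with weak interactions}

We use canonical paths~\cite{sin}, followed by the conversion of rapid mixing into perfect sampling due to G\"obel, Liu, Manurangsi and Pappik~\cite{glmp}.

\begin{lem}\label{lem:flip}
Consider a law on $\{0,1\}^N$, $N\ge2$, of the form
\[\pi(\sigma)\propto\prod_ia_i(\sigma_i,\sigma_{i+1})\prod_{j\ge i+2}e^{V_{ij}(\sigma_i,\sigma_j)},\qquad a_i\ge0,\quad|V_{ij}|\le\frac4{(j-i)^2}.\]
It can be sampled exactly in expected time $N^{O(1)}$.
\end{lem}
\begin{proof}
Consider the lazy Metropolis chain on the support of $\pi$ which proposes, for each interval of sites with probability $1/(2N^2)$, to flip all its spins. Join $\sigma$ to $\tau$ by flipping their maximal intervals of disagreement from left to right.

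Each endpoint $\eta$ of a step on this path equals $\tau$ up to some site $k$ and $\sigma$ after $k$. Here $k$ is determined by the flipped interval, and $\sigma,\tau$ agree at $k$ or at $k+1$, unless $k\in\{0,N\}$. Let $\eta'$ equal $\sigma$ up to $k$ and $\tau$ after $k$. The factors $a_i$ have the same product for the pair $\eta,\eta'$ as for the pair $\sigma,\tau$. As $\sum_{i\le k<j}|V_{ij}|\le4\log N$, we obtain $\pi(\sigma)\pi(\tau)\le N^{16}\pi(\eta)\pi(\eta')$. Given the step, $\eta'$ determines $\sigma$ and $\tau$. Taking for $\eta$ the less likely endpoint, the canonical path bound shows that the spectral gap is at least $1/(2N^{19})$.

Start the chain at a maximizer $\sigma^0$ of $\prod a_i$, found by dynamic programming. Since $\sum|V_{ij}|\le3N$, we have $\pi(\sigma^0)\ge e^{-7N}$. Let $\delta=2^{-N}$, and call $\sigma$ good if $\pi(\sigma)\ge4^{-N}\pi(\sigma^0)$. This can be tested, and good states have mass at least $1-\delta$. The law $P$ after $r$ steps satisfies
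\[|P(\sigma)/\pi(\sigma)-1|\le e^{-r/(2N^{19})}\bigl(\pi(\sigma^0)\pi(\sigma)\bigr)^{-1/2}.\]
For some $r=N^{O(1)}$, this is at most $\delta$ on good states.

If the state after $r$ steps is good, output it with probability $1/(1+\delta)$. This produces a measure $P'\le\pi$ of mass at least $1-3\delta$. In the remaining case, compute $\pi-P'$ exhaustively, in time $2^NN^{O(1)}$, and sample in proportion to it.
\end{proof}

\begin{lem}\label{lem:easy}
The following boxes have an exact rule whose expected time, for $\kappa\sim\pi^-$, is polynomial in $2+\max(\lambda_1,\lambda'_1,\mu_1,\mu'_1)$:
\begin{enumerate}
\item[(a)] types HV and VH;
\item[(b)] type HH with $\theta\le1$, and type VV with $\theta\ge1$;
\item[(c)] type HH with $t=0$ or $\theta\ge\max(1,D^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Case (a) follows from Lemma~\ref{lem:HV}, \eqref{eq:chi} and Lemma~\ref{lem:flip}.

In type HH we first make the strip finite. Using $\kappa$ and~\eqref{eq:size}, draw $J$ with the law of $\lfloor|S|/(D+1)\rfloor$ under $\pi^+$. It remains to sample $\pi^+$ given this value. The number of cells of $S$ in the first row then lies in $I_J=[J(D+1)-D,\,J(D+1)+D]$. We sample $\pi^+$ conditioned on this weaker event until $\lfloor|S|/(D+1)\rfloor=J$. Averaged over $J$, the expected number of trials is $\sum_J\pi^+(I_J)$, which is at most $2$ because an integer lies in at most two intervals $I_J$. In a trial at most $3D$ cells are undecided. The others give one-cell factors, computed by~\eqref{eq:tel}.

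If $\theta\le1$, list the undecided cells from left to right. The constraint of being a splitting involves only consecutive cells, so Lemma~\ref{lem:flip} applies by~\eqref{eq:Om}. Conjugation gives the rest of (b).

In case (c), the factors $\Omega(d,0)$ only involve equal or consecutive rows. Keeping these and the one-cell factors gives a Markov chain on the splitting points, which we sample by transfer matrices. The omitted factors equal $1$ if $t=0$. Otherwise their product lies between $1$ and $(1+1/\theta)^{9D^2/4}\le e^3$, and we restore it by rejection.
\end{proof}

\subsection{Boxes with strong interactions}

Conjugating the whole process if necessary, we assume from now on that $\theta\ge1$. Set
\[Y=2+|w|^2+\sum_{\text{HH boxes}}\frac{\theta\xi}{1-\xi},\qquad B=\lceil C_0Y^3\rceil,\qquad K=B^5,\]
where $C_0\ge10$ is an absolute constant chosen below. We have $1\le(1-t^k)/(1-q^k)\le\theta$, and $1/(1-\xi)\le Y$ for every HH box. For $0\le s\le1/(4Y)$ it follows that $1-\xi e^s\ge(1-\xi)/2$, and differentiating~\eqref{eq:Pi} gives
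\begin{equation}\label{eq:mgf}
\log\E e^{sG}=\log\frac{\Pi(\xi e^s)}{\Pi(\xi)}\le\frac{4s\,\theta\xi}{1-\xi}.
\end{equation}

Truncate the first row of $\cC$ to $K$ cells, and let $u,\bar u$ be the measures of Section~\ref{sec:swap} on the truncated strip. Write $w^+(\nu)=Z^+\pi^+(\nu)$ and $w^-(\kappa)=Z^-\pi^-(\kappa)$ for the weights of Lemma~\ref{lem:HH}, which are explicit products. Let $(\kappa,g)$ denote the splitting that agrees with $\kappa$ on $\cC_0$ and has $g$ cells of $T$ in the first row. Put $\tilde\xi=\xi e^{1/B}$.

\begin{quote}\small
\textbf{def} {\tt sampleHH}($\lambda,\mu,\kappa,\xi$)\\
\hspace*{1em}1. draw $g$ from the law of $G$ with parameter $\tilde\xi$, and \textbf{fail} if $g>K$\\
\hspace*{1em}2. continue with probability $\dfrac{\bar u(\kappa,g)}{w^-(\kappa)}\cdot\dfrac{(q;q)_g}{(t;q)_g\,\tilde\xi^g}$, and \textbf{fail} otherwise\\
\hspace*{1em}3. let $(S,T)=\mathtt{Swap}((\kappa,g))$ and $\nu=\lambda\cup\mu\cup S$, and \textbf{fail} if $\nu_1>B$\\
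\hspace*{1em}4. \textbf{return} $\nu$ with probability $e^{-1/B}w^+(\nu)/u(S,T)$, and \textbf{fail} otherwise
\end{quote}

\begin{lem}\label{lem:hard}
If $t>0$ and $1\le\theta<B^2$, then {\tt sampleHH} is a $B$-rule of efficiency $e^{-1/B}\Pi(\xi)/\Pi(\tilde\xi)$. It takes time $B^{O(1)}$.
\end{lem}
\begin{proof}
We first check that the two probabilities are at most $1$, using $1\le\Omega(d,r)\le1+\theta/d^2$.

The ratio $\bar u(\kappa,g)/w^-(\kappa)$ is at most $\xi^g$ times the product of the factors $\Omega$ that involve the last $g$ cells of the first row. By~\eqref{eq:tel}, the pairs inside that row contribute at most $(t;q)_g/(q;q)_g$. The $i$th cell of that row lies at distinct distances $d\ge i$ from the cells of $\cC_0$. So the logarithm of the other factors is at most
\[\sum_{i=K-g+1}^K\frac{2\theta}i\le\frac{2\theta g(1+\log K)}K\le\frac gB.\]
This settles line 2. In line 4, $S$ has at most $B$ cells, each at distance more than $K-B$ from the deleted part of the first row. Hence $\log(w^+/u)\le\theta B/(K-B)\le1/B$.

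Now let $\kappa\sim\pi^-$. The measure that passes line 2 is $\bar u/(Z^-\Pi(\tilde\xi))$. By Proposition~\ref{prop:swap}, {\tt Swap} turns it into $u/(Z^-\Pi(\tilde\xi))$. So a peak with $\nu_1\le B$ is returned with probability $e^{-1/B}w^+(\nu)/(Z^-\Pi(\tilde\xi))$. We conclude using $Z^+=\Pi(\xi)Z^-$.
\end{proof}

\subsection{Sampling algorithm}

We now have a $B$-rule for every box. For type HH it is given by Lemma~\ref{lem:hard} or, if $t=0$ or $\theta\ge B^2$, by Lemma~\ref{lem:easy}(c), since $D\le B$. For the other types it is given by Lemma~\ref{lem:easy}(a,b).

Let $N(\Lambda)$ be the total size of the strips added by the letters $\prec$. Then $N\le|w|L$, and all parts of $\Lambda$ are at most $N+|w|$.

\begin{quote}\small
\textbf{Algorithm} {\tt UniformMacdonaldSample}\\
draw an independent $G$ for each box of type HH or HV\\
\textbf{if} $\sum G+|w|>B$\\
\hspace*{1em}grow $\Lambda$, using the enumeration rule with these $G$ at these boxes, and Lemma~\ref{lem:easy} elsewhere\\
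\textbf{else}\\
\hspace*{1em}grow $\Lambda$ afresh with the $B$-rules, until no rule fails and $N(\Lambda)+|w|\le B$\\
\textbf{Output:} $\Lambda$
\end{quote}

\begin{thm}\label{thm:uniform}
There is an absolute constant $C$ with the following property. For all $q,t\in[0,1)$, and in the Jack case for all $\theta>0$, for every word $w$ and all parameters $z_i$, {\tt UniformMacdonaldSample} produces an exact sample of the process in expected time at most $C\,\E[(|w|+L)^C]$.
\end{thm}
\begin{proof}
\emph{Exactness.} If the first branch were run regardless of the test, it would be an exact sampler by Lemma~\ref{lem:grow}. The enumeration rule increases the size of the up strip by $G$, so the output would satisfy $N(\Lambda)=\sum G$. Therefore the first branch produces exactly the restriction of $\Prob$ to the event $N+|w|>B$. The second branch is entered with the complementary probability. By Lemma~\ref{lem:grow}, it produces $\Prob$ conditioned on the complementary event.

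\emph{Size of the parameters.} For an HH box, \eqref{eq:Pi} gives $\E G\ge\max(\theta\xi,\xi/(1-\xi))$, so that $\theta\xi/(1-\xi)\le\E G\,(1+\E G)$. Thus $Y$ and $B$ are polynomial in $|w|+\E L$. Applying~\eqref{eq:mgf} with $s=1/(4Y)$, and using $G\le1$ for HV boxes, we obtain
\begin{equation}\label{eq:tail}
\Prob(N\ge k)\le e^{1-k/(4Y)}.
\end{equation}

\emph{First branch.} The calls to Lemma~\ref{lem:easy} and the computation of the numbers $p_c$ cost no more in expectation than in an unconditional run, namely $\E[(|w|+L)^{O(1)}]$. In an enumeration at most $|w|+1$ rows are undecided, and all parts are at most $k=N+|w|$. So the enumerations cost at most $(k+2)^{Y+O(1)}$ in total. By~\eqref{eq:tail}, their contribution to the expected time is at most
\[\sum_{k>B}(k+2)^{Y+O(1)}e^{2-k/(4Y)},\]
which is $O(1)$ if $C_0$ is large enough.

\emph{Second branch.} By~\eqref{eq:mgf}, the product of the efficiencies is at least $e^{-5Y/B}\ge1/2$. With~\eqref{eq:tail}, each attempt succeeds with probability at least $1/4$. Within an attempt, the measure that reaches a box is dominated by the Macdonald process of the current word, and $\kappa$ has conditional law $\pi^-$. By Lemmas~\ref{lem:easy} and~\ref{lem:hard}, an attempt therefore costs $B^{O(1)}+\E[(|w|+L)^{O(1)}]$ in expectation. Wald's identity and Jensen's inequality finish the proof.
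\end{proof}

\section{Symmetric Macdonald processes}\label{sec:sym}

Let $w$ be a word in $\{\prec,\succ,\succ'\}$. Modify Definition~\ref{def:mac} by letting the last partition $\lambda$ be any partition with even columns, with the extra weight $b^{\rm el}_\lambda$, the product of $b_\lambda(s)$ over the cells of even leg. This is a half-space Macdonald process~\cite{bbc}, and it deforms the even columns symmetric Schur process of~\cite{six}. The boxes are now all pairs $i<j$ for which $w_i$ is $\prec$. Their type is HV if $w_j$ is $\succ'$, and HH otherwise. As before we assume $z_iz_j<1$ for type HH.

\begin{prop}
This process can be sampled exactly in expected time $O_{q,t}(|w|^3)$. It can also be sampled exactly in expected time $C\,\E[(|w|+L)^C]$ with $C$ absolute, including in the Jack case.
\end{prop}
\begin{proof}
Given $\lambda$, the only partitions $\kappa\prec\lambda\prec\nu$ with even columns are $\kappa=(\lambda_2,\lambda_2,\lambda_4,\lambda_4,\dots)$ and $\nu=(\lambda_1,\lambda_1,\lambda_3,\lambda_3,\dots)$, and $|\nu/\lambda|=|\lambda/\kappa|$. The skew Littlewood identity in one variable~\cite[VI.7, Ex.~4]{mac},~\cite{bbc} reads $b^{\rm el}_\nu\psi_{\nu/\lambda}=b^{\rm el}_\kappa\varphi_{\lambda/\kappa}$. So the deterministic reflection $\kappa\mapsto\nu$ turns a final letter $\succ$ into $\prec$ and preserves weights. It does not change the largest part of the sequence.

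Move the last up letter of $w$ to the right end and reflect it, and repeat until only down letters remain. Reversing these moves grows the process from empty partitions, with one rule for each of the at most $|w|^2$ boxes. All partitions have at most $m$ distinct parts, so the proof of Theorem~\ref{thm:fixed} gives the first claim.

For the second claim, if $\theta\le1$ then Lemma~\ref{lem:easy} covers all boxes. If $\theta\ge1$, we follow the proof of Theorem~\ref{thm:uniform} with one change. An enumeration adds $G$ to the strips of both letters of the box, so in $N=\sum G$ the boxes formed by two letters $\prec$ of $w$ count twice. This replaces $4Y$ by $8Y$ in~\eqref{eq:tail}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Efficient perfect sampling extends from Schur processes to the whole range of Macdonald and Jack parameters. Our two bounds have different weaknesses. The constant in Theorem~\ref{thm:fixed} grows very quickly as $q$ or $t$ tends to $1$, and the exponent in Theorem~\ref{thm:uniform} is large. We have not been able to prove the natural common improvement, a bound $O(|sh(w)|L)$ up to logarithms with an absolute constant. We also do not know whether a polynomial time sampler can be entropy optimal when $q\neq t$.

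\end{document}
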